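\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Security Embedding over General Wiretap Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the security embedding problem of Ly, Liu and Blankenship, messages of different priorities are sent to one receiver and must be hidden from eavesdroppers of different strengths. Their single-letter region is the secrecy capacity region when the weaker of two eavesdroppers is degraded with respect to the legitimate receiver. This paper studies what happens without that assumption. First, for every legitimate channel and any number of security levels, a single-letter condition is shown to be both necessary and sufficient for perfect embedding. Second, the single-letter region is shown not to be the secrecy capacity region in general. For an explicit channel with eight input symbols, a parity scheme over two channel uses achieves rates outside the region. For the same channel, the $k$-letter extension of the region is strictly smaller than the secrecy capacity region for every $k$.
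\end{abstract}

\section{Introduction}

A wiretap code \cite{Wyn,CK} is built for one eavesdropper channel, which a transmitter can seldom identify in advance. Ly, Liu and Blankenship \cite{LLB} proposed to meet this uncertainty with \emph{security embedding}. All messages are to be hidden from a weak eavesdropper, and the most sensitive ones from a strong eavesdropper as well. They gave a single-letter achievable region for two security levels, and proved it optimal when the weak eavesdropper is degraded with respect to the legitimate receiver. They also gave a sufficient condition for \emph{perfect embedding}, in which one code attains the secrecy capacity against each eavesdropper.

Related work on layered secrecy has treated fading channels \cite{LLPS} and several degraded multi-receiver models \cite{EU,ZLLPS}. Chia and El Gamal \cite{CE} bounded the secrecy capacity region of a channel with two eavesdroppers and a single confidential message. As far as we know, two basic questions about the model of \cite{LLB} have remained open when the legitimate channel is arbitrary. Is the sufficient condition for perfect embedding also \emph{necessary}? Is the single-letter region the secrecy capacity region?

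We answer the first question in the affirmative, for any number of levels. The answer to the second is negative, so the achievable region of \cite{LLB} can be strictly enlarged. Moreover, applying that region to blocks of a fixed length does not repair it. We exhibit \emph{one} channel for which \emph{every} finite-letter extension falls short of the secrecy capacity region.

Two-letter extensions have been used before to disprove the optimality of an inner bound. This was done for the Han--Kobayashi region \cite{NXY}, for superposition coding with three receivers \cite{NY}, and recently for Marton's region \cite{HLL}. We follow the same general strategy. Our example needs no numerical optimization, and it deals with all block lengths at once.

Sec.~\ref{sec:rev} recalls the results of \cite{LLB}. Sec.~\ref{sec:ml} sets up the multilevel problem, states the main results, and proves the characterization of perfect embedding. Sec.~\ref{sec:bin} analyzes the channel with eight inputs, and Sec.~\ref{sec:con} lists what remains open. Two supporting proofs are deferred to the appendices.

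\section{Security Embedding: A Review}\label{sec:rev}

Csisz\'ar and K\"orner \cite{CK} showed that a discrete memoryless wiretap channel $p(y,z|x)$ has secrecy capacity
\begin{equation}
\max_{p(v,x)}\,[I(V;Y)-I(V;Z)],
\label{eq:CK}
\end{equation}
where $V\to X\to(Y,Z)$ is a Markov chain.

The model of \cite{LLB} has two eavesdroppers with $X\to Z_1\to Z_2$. A message of rate $R_1$ must be hidden from $Z_1$. Together with a second message of rate $R_2$, it must also be hidden from $Z_2$. Theorem~1 of \cite{LLB} states that a nonnegative pair is achievable if
\begin{equation}
\begin{array}{rcl}
R_1&\le& I(V;Y|U)-I(V;Z_1|U)\\
R_1+R_2&\le& I(V;Y)-I(V;Z_2)
\end{array}
\label{eq:LLB}
\end{equation}
for some $U\to V\to X\to(Y,Z_1,Z_2)$ with $I(U;Y)\ge I(U;Z_2)$. Corollary~2 of \cite{LLB} deduces that the channel is perfectly embeddable if one such pair $(U,V)$ makes both right-hand sides equal to the corresponding secrecy capacities. Theorem~3 of \cite{LLB} shows that \eqref{eq:LLB} describes the secrecy capacity region if also $X\to Y\to Z_2$.

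The extra Markov chain has a specific role. Applied to the two eavesdroppers separately, the converse of \cite{CK} produces two different variables $V$, and the one for $Z_1$ is a refinement of the one for $Z_2$. When $X\to Y\to Z_2$, refining $V$ cannot decrease $I(V;Y)-I(V;Z_2)$, so the finer variable serves for both bounds. In general, refining $V$ removes prefix noise that was useful against $Z_2$.

\section{Multilevel Security Wiretap Channel}\label{sec:ml}

\subsection{Channel Model}

Let $p(y,z_1,\ldots,z_L|x)$ be a memoryless channel with finite alphabets such that
\[
X\to Z_1\to Z_2\to\cdots\to Z_L .
\]
No relation is assumed between $Y$ and the eavesdroppers. A stochastic encoder maps independent uniform messages $M_1,\ldots,M_L$, of rates $R_1,\ldots,R_L$, to an input $X^n$. A rate tuple is \emph{achievable} if, as $n\to\infty$, all messages can be decoded from $Y^n$ with vanishing error probability while
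\[
\frac1n I(M_1,\ldots,M_l;Z_l^n)\to0,\qquad l=1,\ldots,L.
\]
The \emph{secrecy capacity region} $\cC$ is the closure of the set of achievable tuples.

Write $[m]=\{1,\ldots,m\}$ and $R_{[l]}=R_1+\cdots+R_l$. Let $C_l$ be the secrecy capacity \eqref{eq:CK} with $Z=Z_l$. Then $C_1\le\cdots\le C_L$, and $R_{[l]}\le C_l$ throughout $\cC$. The channel is \emph{perfectly embeddable} if all these bounds can be met at once, that is, if
\[
(C_1,\,C_2-C_1,\,\ldots,\,C_L-C_{L-1})\in\cC .
\]

By a \emph{chain} we mean finite-valued random variables satisfying
\[
U_L\to\cdots\to U_1\to V\to X\to(Y,Z_1,\ldots,Z_L).
\]
For a chain, define
\begin{equation}
f_l:=I(V;Y|U_l)-I(V;Z_l|U_l),\qquad l=1,\ldots,L.
\label{eq:f}
\end{equation}
Applying \eqref{eq:CK} for each value of $U_l$ shows that $f_l\le C_l$. Let $\cR_1$ be the set of nonnegative tuples for which some chain has $R_{[l]}\le f_l$ for all $l$. The \emph{$k$-letter region} $\cR_k$ is $1/k$ times the region $\cR_1$ of the channel formed by $k$ channel uses. For $L=2$, taking $U_2$ constant shows that $\cR_1$ contains every pair given by \eqref{eq:LLB}.

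\subsection{Main Results}

We begin with a routine extension of the coding theorem of \cite{LLB}. Its proof is in Appendix~\ref{app:A}.

\begin{prop}\label{prop:basic}
The vectors $(f_1,\ldots,f_L)$ of all chains form a compact convex set. Each is attained with auxiliary alphabets of size at most $(|\mathcal X|+L)^{L+1}$. Furthermore, $\cC$ is the closure of $\bigcup_{k\ge1}\cR_k$.
\end{prop}

Our first main result is that a single letter always suffices to determine whether perfect embedding is possible.

\begin{theorem}\label{thm:perfect}
A multilevel security wiretap channel is perfectly embeddable if and only if there is a chain with
\begin{equation}
I(V;Y|U_l)-I(V;Z_l|U_l)=C_l,\qquad l=1,\ldots,L.
\label{eq:perfect}
\end{equation}
The variable $U_L$ may be taken to be constant.
\end{theorem}

Let $L=2$, and take such a chain with $U=U_1$ and $U_2$ constant. Then
\[
I(U;Y)-I(U;Z_2)=C_2-[I(V;Y|U)-I(V;Z_2|U)]\ge0,
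\]
so the side condition in \eqref{eq:LLB} holds automatically. This gives the following converse to \cite[Corollary~2]{LLB}.

\begin{coro}
A two-level security wiretap channel is perfectly embeddable if and only if there is $U\to V\to X$ such that $I(U;Y)\ge I(U;Z_2)$ and the right-hand sides of \eqref{eq:LLB} equal $C_1$ and $C_2$.
\end{coro}

Our second main result is that no fixed number of letters suffices to describe the whole region.

\begin{theorem}\label{thm:nofinite}
There is a two-level security wiretap channel with eight input symbols such that $\cR_k$ is a proper subset of $\cC$ for every $k\ge1$.
\end{theorem}

In particular, the hypothesis $X\to Y\to Z_2$ cannot be dropped from \cite[Theorem~3]{LLB}. Theorem~\ref{thm:nofinite} is proved in Sec.~\ref{sec:bin}.

\subsection{Proof of Theorem~\ref{thm:perfect}}

Sufficiency follows from Proposition~\ref{prop:basic}. For necessity, replace the legitimate outputs by the outputs of an eavesdropper, one position at a time. For a code that achieves perfect embedding, almost every replacement costs almost exactly $C_l$. We may therefore look only at a short initial stretch of replacements. We choose its length so that one variable $V$ serves all levels. The choice is made by a pigeonhole argument of the kind used in the pinning lemma \cite{Mon,RT}.

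\emph{Preparation.} Replacing $Z_l$ by $(Z_l,\ldots,Z_L)$ changes neither $\cC$ nor the quantities $C_l$ and $f_l$. So assume that $Z_{l+1}$ is a function of $Z_l$, and put $c=\log|\mathcal Z_1|$.

Fix an integer $N\ge2$ and let $\epsilon=N^{-N-1}$. By perfect embeddability and inequality \eqref{eq:fano} of Appendix~\ref{app:A}, there are $n$ and $M\to X^n\to(Y^n,Z_1^n)$ with
\begin{equation}
I(M;Y^n)-I(M;Z_l^n)\ge n(C_l-\epsilon),\qquad l=1,\ldots,L.
\label{eq:start}
\end{equation}
By taking independent copies, we may assume that $N^N$ divides $n$.

Reorder the time indices by an independent uniform permutation $\Pi$. All entropies in this proof are conditioned on $\Pi$, and $\Pi$ is understood to be part of every auxiliary variable. The channel is still memoryless, \eqref{eq:start} still holds, and entropies are now invariant under permutations of the time indices.

\emph{Choice of the stretch.} For $0\le j\le n-1$, define
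\[
a(j):=H(Z_{1,i}\,|\,M,Y^n,Z_{1,\mathcal A}),
\]
where $|\mathcal A|=j$ and $i\notin\mathcal A$. By symmetry this depends only on $j$. It is nonincreasing and lies in $[0,c]$. Put $m_s=nN^{s-N}$ for $s=0,\ldots,N$. The $N$ differences $a(m_{s-1}-1)-a(m_s-1)$ add up to at most $c$, so one of them is at most $c/N$. For that $s$, the integers $r=m_{s-1}$ and $m=m_s$ satisfy
\begin{equation}
a(r)-a(m-1)\le\frac cN,\qquad \frac rm=\frac1N,\qquad \frac nm\le N^N .
\label{eq:scale}
\end{equation}
These integers do not depend on $l$. Define
\[
\begin{array}{rcll}
U_{l,i}&:=&(Z_{l,[i-1]},\,Y_{[n]\setminus[i]}),& i\in[n],\\
V_i&:=&(M,\,Y_{[n]\setminus\{i\}},\,Z_{1,[m]\setminus\{i\}}),& i\in[m].
\end{array}
\]
For $i\in[m]$, the variable $U_{1,i}$ is a function of $V_i$, and $U_{l+1,i}$ is a function of $U_{l,i}$. Also $V_i\to X_i\to(Y_i,Z_{1,i})$, since the channel is memoryless. So these variables form a chain.

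\emph{The stretch is nearly optimal.} Fix $l$ and let $O_i=(Z_{l,[i]},Y_{[n]\setminus[i]})$, so that $O_0=Y^n$ and $O_n=Z_l^n$. By the chain rule and \eqref{eq:CK},
\[
I(M;O_{i-1})-I(M;O_i)=I(M;Y_i|U_{l,i})-I(M;Z_{l,i}|U_{l,i})\le C_l .
\]
Subtracting these inequalities for $i>m$ from \eqref{eq:start} gives
\begin{equation}
mC_l-n\epsilon\le[H(Y^n)-H(O_m)]+[H(O_m|M)-H(Y^n|M)].
\label{eq:two}
\end{equation}
The first bracket telescopes:
\begin{equation}
H(Y^n)-H(O_m)=\sum_{i=1}^m[H(Y_i|U_{l,i})-H(Z_{l,i}|U_{l,i})].
\label{eq:first}
\end{equation}

\emph{One variable $V$ for all levels.} Expanding $H(Y^n,Z_{l,[m]}|M)$ in two ways, we write the second bracket as
\begin{equation}
H(O_m|M)-H(Y^n|M)=H(Z_{l,[m]}|M,Y^n)-H(Y_{[m]}|M,O_m).
\label{eq:second}
\end{equation}
Since conditioning reduces entropy,
\begin{equation}
H(Y_{[m]}|M,O_m)\ge\sum_{i=1}^mH(Y_i|V_i,Z_{l,i}).
\label{eq:low}
\end{equation}
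For the other term in \eqref{eq:second}, we have
\begin{eqnarray}
H(Z_{l,[m]}|M,Y^n)&\le& H(Z_{1,[r]})+\sum_{i=r+1}^mH(Z_{l,i}|M,Y^n,Z_{1,[r]})\nonumber\\
&\stackrel{(a)}\le& rc+\sum_{i=r+1}^m\bigl[H(Z_{l,i}|V_i,Y_i)+a(r)-a(m-1)\bigr]\nonumber\\
&\stackrel{(b)}\le&\frac{2cm}N+\sum_{i=1}^mH(Z_{l,i}|V_i,Y_i).
\label{eq:up}
\end{eqnarray}
Step (a) holds because $Z_{l,i}$ is a function of $Z_{1,i}$, so that for $r<i\le m$,
\begin{align*}
I(Z_{l,i};Z_{1,[m]\setminus\{i\}}|M,Y^n,Z_{1,[r]})
&\le I(Z_{1,i};Z_{1,[m]\setminus\{i\}}|M,Y^n,Z_{1,[r]})\\
&=a(r)-a(m-1).
\end{align*}
Step (b) uses \eqref{eq:scale}. Now note that
\[
H(Z_{l,i}|V_i,Y_i)-H(Y_i|V_i,Z_{l,i})=H(Z_{l,i}|V_i)-H(Y_i|V_i).
\]
Combining \eqref{eq:two}--\eqref{eq:up} and using $n\epsilon/m\le1/N$, we obtain
\[
\frac1m\sum_{i=1}^m\bigl[I(V_i;Y_i|U_{l,i})-I(V_i;Z_{l,i}|U_{l,i})\bigr]\ge C_l-\frac{2c+1}N .
\]

\emph{Conclusion.} Let $\tau$ be independent and uniform on $[m]$. The chain $U_l=(\tau,U_{l,\tau})$, $V=(\tau,V_\tau)$, $X=X_\tau$ has $C_l-(2c+1)/N\le f_l\le C_l$ for every $l$. Let $N\to\infty$. By the compactness in Proposition~\ref{prop:basic}, some chain satisfies \eqref{eq:perfect}.

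Finally, condition this chain on $U_L=u$. Each conditional value of $f_l$ is at most $C_l$, and its average over $u$ is $C_l$. Hence \eqref{eq:perfect} holds conditionally on any $u$ of positive probability, and $U_L$ can be taken constant. \hfill$\square$

\section{A Binary Two-Level Security Wiretap Channel}\label{sec:bin}

\subsection{The Channel and Its Rate Regions}

Fix $0<\delta<1/4$. The input is $X=(A_0,A_1,D)\in\F_2^3$. At each time, the channel draws independent states $S\sim\mathrm{Bernoulli}(\delta)$ and $T\sim\mathrm{Bernoulli}(1/2)$, which the transmitter does not know. The outputs are
\begin{equation}
\begin{array}{rcl}
Y&=&(S,\;A_0+SD,\;A_1+SD)\\
Z_1&=&(T,\;A_T,\;D)\\
Z_2&=&(T,\;A_T).
\end{array}
\label{eq:ch}
\end{equation}
Clearly $X\to Z_1\to Z_2$. Logarithms are to base 2, and products of vectors are taken componentwise.

The behavior of this channel is governed by one constant. For jointly distributed vectors $E,D\in\F_2^n$, let
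\[
\gamma_p(E,D):=H(E)-H(E+\xi D\,|\,\xi),
\]
where $\xi$ has i.i.d.\ $\mathrm{Bernoulli}(p)$ entries and is independent of $(E,D)$. Conditioning further on $D$ shows that $\gamma_p(E,D)\le I(E;D)$. Let $\theta^*$ be the smallest number such that
\begin{equation}
\gamma_{1/2}(E,D)\le\theta^*I(E;D)\qquad\mbox{for all $n$ and all $(E,D)$}.
\label{eq:theta}
\end{equation}
When $E=D$ is one uniform bit, $\gamma_p=p$ and $I(E;D)=1$. Hence $1/2\le\theta^*\le1$. We shall not need the exact value. Put
\[
p_j:=\frac{1-(1-2\delta)^j}2,\qquad \theta_k:=\bigl(1-(1-4\delta)^k\bigr)\theta^* .
\]

\begin{theorem}\label{thm:bin}
The following hold for the channel \eqref{eq:ch}.
\begin{enumerate}
\item[(i)] The region $\cR_1$ consists of the nonnegative pairs with
\[
R_1+R_2\le1+\delta\quad\mbox{and}\quad(1+2\delta)R_1+R_2\le1+2\delta .
\]
\item[(ii)] For every $j\ge1$, the pair $\bigl(1-(1-p_j)/j,\;1/j\bigr)$ belongs to $\cR_j$.
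\item[(iii)] For every $\theta<\theta^*$, some pair in $\cC$ has $R_1+(1-\theta)R_2>1$.
\item[(iv)] For every $k\ge1$, all pairs in $\cR_k$ have $R_1+(1-\theta_k)R_2\le1$.
\end{enumerate}
\end{theorem}

Since $\theta_k<\theta^*$, parts (iii) and (iv) prove Theorem~\ref{thm:nofinite}. Since $\theta_k$ increases with $k$, even the convex hull of $\cR_1\cup\cdots\cup\cR_k$ is a proper subset of $\cC$.

Parts (i) and (ii) give an explicit improvement on \eqref{eq:LLB}. The pair for $j=2$ lies outside $\cR_1$ exactly when $(1+2\delta)(1-\delta)>1$, which holds throughout our range of $\delta$. For example, let $\delta=1/8$ and $R_2=1/2$. The single-letter region allows only $R_1\le3/5$, whereas $R_1=39/64$ is achievable.

Parts (ii)--(iv) are proved next. Part (i) is proved in Appendix~\ref{app:B}.

\subsection{A Parity Scheme}\label{sec:ach}

The scheme adds the same prefix noise to $A_0$ and $A_1$, and sends parities of that noise in $D$. Consider two channel uses with independent uniform noise bits $E_1,E_2$, and send $D=E_1+E_2$ both times. The strong eavesdropper learns only one bit about the noise. If exactly one of the two states $S$ equals 1, the noise at the legitimate receiver becomes $(E_1,E_1)$ or $(E_2,E_2)$, and so loses one bit of entropy. One disclosed bit thus gives the legitimate receiver two chances to gain. The following lemma generalizes this construction.

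\begin{lemma}\label{lem:ach}
For all jointly distributed $E,D\in\F_2^n$ and all $j\ge1$, the region $\cR_{nj}$ contains the pair
\begin{equation}
R_1=1+\frac{\gamma_{p_j}(E,D)-I(E;D)}{nj},\qquad R_2=\frac{I(E;D)}{nj}.
\label{eq:pair}
\end{equation}
\end{lemma}

\emph{Proof:} Divide $N=nj$ channel uses into $n$ groups of size $j$. Let $\tilde D\in\F_2^N$ equal $D_i$ throughout group $i$. Given $(E,D)$, let $\tilde E$ be uniform over the vectors in $\F_2^N$ whose sum over group $i$ is $E_i$ for every $i$.

Let $V=(V_0,V_1)$ be uniform on $\F_2^N\times\F_2^N$ and independent of $(\tilde E,\tilde D)$. Use the input $(V_0+\tilde E,\,V_1+\tilde E,\,\tilde D)$, and take $U_1$ and $U_2$ constant. Since $V$ is uniform,
\begin{eqnarray*}
I(V;Y^N)&=&2N-H(\tilde E+S\tilde D\,|\,S)\\
I(V;Z_1^N)&=&N-H(\tilde E|\tilde D)\\
I(V;Z_2^N)&=&N-H(\tilde E).
\end{eqnarray*}
By construction, $H(\tilde E)=N-n+H(E)$ and $H(\tilde E|\tilde D)=N-n+H(E|D)$.

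Let $\xi_i$ be the parity of the states $S$ in group $i$. The $\xi_i$ are i.i.d.\ $\mathrm{Bernoulli}(p_j)$. Given $(E,D,S)$, the vector $\tilde E+S\tilde D$ is uniform over the vectors with group sums $E+\xi D$. Therefore
\[
H(\tilde E+S\tilde D\,|\,S)=N-n+H(E+\xi D\,|\,\xi).
\]
It follows that $f_2=N+\gamma_{p_j}(E,D)$ and $f_1=f_2-I(E;D)$. Finally, $f_1=N+H(E|D)-H(E+\xi D|\xi)\ge N-n\ge0$, so the pair \eqref{eq:pair} is nonnegative. \hfill$\square$

\medskip
Taking $E=D$ to be one uniform bit proves part (ii).

For part (iii), let $\theta<\theta^*$ and choose $(E,D)$ with $\gamma_{1/2}(E,D)>\theta I(E;D)$. The quantity $\gamma_p(E,D)$ is a polynomial in $p$, and $p_j\to1/2$. So for large $j$ the pair \eqref{eq:pair} satisfies
\[
R_1+(1-\theta)R_2=1+\frac{\gamma_{p_j}(E,D)-\theta I(E;D)}{nj}>1 .
\]

\subsection{A Converse for the Finite-Letter Regions}\label{sec:conv}

We now prove part (iv). Long groups turn the biased state $S$ into an almost fair coin. The idea of the converse is that $k$ channel uses can imitate fair coins only imperfectly.

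Fix a chain for $k$ uses of \eqref{eq:ch}, and write $Q=U_2$ and $U=U_1$. From now on $A_0,A_1,D,S,T$ are vectors of length $k$. Put
\[
A=(A_0,A_1),\qquad G=(A_0+SD,\,A_1+SD),\qquad B=(A_{T_i,i})_{i\in[k]} .
\]

We generate $S$ as follows, independently at each time $i$. Place $i$ in a set $\cJ$ with probability $1/2$. If $i\in\cJ$, let $\eta_i=0$, and otherwise let $\eta_i\sim\mathrm{Bernoulli}(4\delta)$. Let $\xi_i$ be an independent fair bit, and put $S_i=\eta_i\xi_i$. Then $S_i\sim\mathrm{Bernoulli}(\delta)$, as required.

The \emph{states} $(\cJ,\eta,\xi,T)$ are independent of $(Q,U,V,A,D)$. All entropies in this subsection are conditioned on them. With this convention,
\begin{eqnarray}
f_2&=&H(G|Q)-H(G|V)-H(B|Q)+H(B|V)\label{eq:f2}\\
f_1&=&H(G|U)-H(G|V)-H(B,D|U)+H(B,D|V).\label{eq:f1}
\end{eqnarray}

Let $A_\cJ$ denote both $A_0$ and $A_1$ restricted to the positions in $\cJ$. The next lemma compares $B$ with the erasure-channel output $A_\cJ$. Comparisons of this type are familiar from the theory of strong data-processing inequalities \cite{PW}.

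\begin{lemma}\label{lem:cmp}
If $(W,A,D)$ is independent of the states, then
\[
H(B|W)\ge H(A_\cJ|W)\ge H(G|W)-k .
\]
\end{lemma}

\emph{Proof:} Let $h_i=H(B_{[i]},A_{\cJ\setminus[i]}|W)$, so that $h_0=H(A_\cJ|W)$ and $h_k=H(B|W)$. Let $W'$ consist of $W$, $B_{[i-1]}$, $A_{\cJ\setminus[i]}$ and the states at all times other than $i$. The states at time $i$ are independent of $(W',A)$. Hence
\[
h_i-h_{i-1}=\tfrac12H(A_{0,i}|W')+\tfrac12H(A_{1,i}|W')-\tfrac12H(A_{0,i},A_{1,i}|W')\ge0 .
\]
This proves the first inequality. For the second, $S$ vanishes on $\cJ$, so $G$ agrees with $A$ there. The rest of $G$ consists of $2(k-|\cJ|)$ bits, and this number has mean $k$. \hfill$\square$

\medskip
Define
\[
\gamma:=H(A|V)-H(G|V),\qquad \iota:=I(A;D|A_\cJ,V).
\]

\emph{Bounds on $f_2$ and $f_1$.} Apply Lemma~\ref{lem:cmp} with $W=Q$ to \eqref{eq:f2}, and use $H(B|V)\le H(A|V)$. This gives
\begin{equation}
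f_2\le k+\gamma .
\label{eq:f2b}
\end{equation}
Next,
\begin{eqnarray*}
H(B,D|U)&\stackrel{(a)}\ge&H(A_\cJ,D|U)\\
&\stackrel{(b)}\ge&H(A_\cJ|U)+H(D|A_\cJ,V)\\
&\stackrel{(c)}\ge&H(G|U)-k+H(D|A_\cJ,V).
\end{eqnarray*}
Here (a) is Lemma~\ref{lem:cmp} with $W=(U,D)$, (b) uses $U\to V\to(A,D)$, and (c) is Lemma~\ref{lem:cmp} with $W=U$. Also $H(B,D|V)\le H(A|V)+H(D|A,V)$. Substituting both bounds in \eqref{eq:f1} gives
\begin{equation}
f_1\le k+\gamma-\iota .
\label{eq:f1b}
\end{equation}

\emph{Comparison of $\gamma$ and $\iota$.} Let $\Omega=(V,A_\cJ,A_0+A_1)$. The pair $(A_\cJ,A_0+A_1)$ is a function of $A$, and it is also a function of $G$. Therefore
\[
\gamma=H(A_0|\Omega)-H(A_0+\xi\eta D\,|\,\Omega),\qquad \iota\ge I(A_0;D|\Omega).
\]
Fix the values of $\cJ$, $\Omega$ and $\eta$. The vector $\xi$ is still uniform and independent of $(A_0,D)$. So the contribution of these values to $\gamma$ is $\gamma_{1/2}(A_0,\eta D)$, evaluated under the conditional law of $(A_0,D)$.

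This contribution is zero if $\eta=0$. Otherwise, by \eqref{eq:theta} and data processing, it is at most $\theta^*I(A_0;D)$ under the same law. Given $\cJ$, the vector $\eta$ is independent of $(\Omega,A_0,D)$, and it is nonzero with probability at most $1-(1-4\delta)^k$. Averaging yields
\begin{equation}
\gamma\le\theta_k\,I(A_0;D|\Omega)\le\theta_k\,\iota .
\label{eq:gi}
\end{equation}

By \eqref{eq:f2b}--\eqref{eq:gi},
\[
\theta_kf_1+(1-\theta_k)f_2\le k+\gamma-\theta_k\iota\le k .
\]
Every pair in $\cR_k$ has $kR_1\le f_1$ and $k(R_1+R_2)\le f_2$ for some chain. Part (iv) follows. \hfill$\square$

\subsection{The Size of the Gap}

For a fixed $k$, the loss incurred by the $k$-letter region can be arbitrarily large.

\begin{coro}
Let $k\ge1$ and let $q\ge2$ be a power of two. There is a two-level security wiretap channel with $q^3$ input symbols for which the maximum of $R_1+\frac34R_2$ over $\cC$ exceeds its maximum over $\cR_k$ by at least $(\log_2q)/(128k)$ bits.
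\end{coro}

\emph{Proof:} Use \eqref{eq:ch} with $A_0,A_1,D\in\F_q$, binary states, and $\delta=1/(16k)$. Take logarithms to base $q$, and define $\theta^*$ using vectors $E,D$ over $\F_q$. The field has characteristic two, so Secs.~\ref{sec:ach} and \ref{sec:conv} apply with symbols in place of bits.

Since $\theta_k\le4\delta k=1/4$, part (iv) gives $R_1+\frac34R_2\le1$ on $\cR_k$. For $j=16k$ we have $p_j\ge(1-e^{-2})/2>3/8$. The pair in part (ii) then has
\[
R_1+\tfrac34R_2=1+\frac{p_j-1/4}j\ge1+\frac1{128k}.
\]
Converting to bits completes the proof. \hfill$\square$

\section{Concluding Remarks}\label{sec:con}

For an arbitrary legitimate channel, the single-letter region of Ly, Liu and Blankenship determines exactly whether perfect embedding is possible. When it is not possible, the tradeoff between security levels can be improved by correlating the prefix noise across channel uses. For the channel \eqref{eq:ch}, no fixed block length captures all of this improvement.

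We have not obtained a computable description of $\cC$ in general, and Theorem~\ref{thm:nofinite} does not exclude a single-letter formula of a different form. For the channel \eqref{eq:ch}, such a formula would have to produce the constant $\theta^*$. Indeed, by Proposition~\ref{prop:basic} and Theorem~\ref{thm:bin}, $\theta^*$ is the least $\theta$ for which $R_1+(1-\theta)R_2\le1$ holds on $\cC$, whatever the value of $\delta\in(0,1/4)$.

Two further questions from the setting of \cite{LLB} are not settled here. One is whether ordinary embeddability, meaning $R_1>0$ with $R_1+R_2=C_2$, has a single-letter characterization. The other is the secrecy capacity region of the multiple-antenna Gaussian channel.

\appendix

\section{Proof of Proposition~\ref{prop:basic}}\label{app:A}

\emph{Convexity and compactness.} Convexity follows by adjoining a time-sharing variable to all the auxiliary variables.

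Let $g_l(p)=H(Y)-H(Z_l)$ under the input distribution $p$. Then
\[
f_l=\mathbb E\,g_l(p_{X|U_l})-\mathbb E\,g_l(p_{X|V}).
\]
Replace $U_l$ by $(U_l,\ldots,U_L)$ and $V$ by $(V,U_1,\ldots,U_L)$, which changes none of these conditional distributions. The chain becomes a rooted tree of depth $L+1$. Each node is labeled by a conditional distribution of $X$, which is the average of the labels of its children.

Proceed from the root downward. By Carath\'eodory's theorem, at each node we can keep at most $|\mathcal X|+L$ children, with their subtrees, and reweight them so as to preserve both the label of the node and the contributions of its subtree to $f_1,\ldots,f_L$. This gives the cardinality bound. Compactness follows by continuity.

\emph{Converse.} For an achievable tuple, let $M=(M_1,\ldots,M_L)$. The secrecy constraints and Fano's inequality give
\begin{eqnarray}
nR_{[l]}&\le&H(M_1,\ldots,M_l|Z_l^n)+o(n)\nonumber\\
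&\le&H(M|Z_l^n)-H(M|Y^n)+o(n)\nonumber\\
&=&I(M;Y^n)-I(M;Z_l^n)+o(n).
\label{eq:fano}
\end{eqnarray}
Take $V=M$ and constant $U_1,\ldots,U_L$. If some $f_l$ is negative, let $l$ be the largest such index and reset $U_1,\ldots,U_l$ to $V$, which makes $f_1=\cdots=f_l=0$. In either case, \eqref{eq:fano} shows that the tuple is within $o(1)$ of $\cR_n$.

\emph{Achievability.} It suffices to prove $\cR_1\subseteq\cC$, since this can then be applied to $k$ channel uses. A level with $R_{[l]}=0$ imposes no secrecy constraint. After decreasing the first nonzero rate slightly, we may assume that $R_{[l]}<f_l$ at every other level.

First suppose that $U_1=\cdots=U_L=Q$. We use nested binning as in \cite{LLB}. For small $\epsilon>0$, let $\rho=I(V;Y|Q)-R_{[L]}-\epsilon\ge0$. Draw an i.i.d.\ sequence $Q^n$. Given it, draw conditionally i.i.d.\ codewords $V^n(m_1,\ldots,m_L,t)$, where $t$ is a random index of rate $\rho$. Send the selected codeword through $p(x|v)$. The total rate is below $I(V;Y|Q)$, so decoding succeeds with high probability.

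For secrecy we use a standard bound \cite[Lemma~1]{CE}. Suppose that a random codebook $\cB$ of this kind, which includes $Q^n$, has rate $\rho'>I(V;Z|Q)$, and that $J$ is the transmitted index. Then
\[
H(J|Z^n,\cB)\le n\bigl(\rho'-I(V;Z|Q)\bigr)+o(n).
\]
At a level with $R_{[l]}>0$, the subcodebook for fixed $(m_1,\ldots,m_l)$ has rate $I(V;Y|Q)-R_{[l]}-\epsilon$, which exceeds $I(V;Z_l|Q)$ for small $\epsilon$. So the remaining indices $J=(M_{l+1},\ldots,M_L,t)$ satisfy
\[
I(J;Z_l^n|M_1,\ldots,M_l,\cB)\ge nI(V;Z_l|Q)-o(n).
\]
On the other hand, $I(M_1,\ldots,M_l,J;Z_l^n|\cB)\le nI(V;Z_l|Q)$. Subtracting gives $I(M_1,\ldots,M_l;Z_l^n|\cB)=o(n)$. By Markov's inequality, one codebook meets all the requirements.

Now take a general chain. Put $U_0=V$ and
\[
\rho_j=[I(U_j;Y|U_{j+1})-\epsilon]^+,\qquad 0\le j<L.
\]
Draw a superposition codebook $\cB$ of length $k$. It has one i.i.d.\ codeword $U_L^k$, and $2^{k\rho_j}$ conditionally i.i.d.\ codewords $U_j^k$ for each codeword $U_{j+1}^k$. Choose the indices $J=(J_0,\ldots,J_{L-1})$ uniformly, and send the selected $V^k$ through $p(x|v)$. Successive decoding recovers $J$ from $Y^k$ with high probability, so
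\[
I(J;Y^k|\cB)\ge k\sum_{j=0}^{L-1}\rho_j-o(k).
\]
Revealing $J_l,\ldots,J_{L-1}$ to the eavesdropper determines $U_l^k$, so
\[
I(J;Z_l^k|\cB)\le k\sum_{j=l}^{L-1}\rho_j+kI(V;Z_l|U_l).
\]
Since $\sum_{j<l}I(U_j;Y|U_{j+1})=I(V;Y|U_l)$, we conclude that
\[
I(J;Y^k|\cB)-I(J;Z_l^k|\cB)\ge k(f_l-L\epsilon)-o(k),\qquad l=1,\ldots,L.
\]
For small $\epsilon$ and large $k$, the first case applies to $k$ channel uses, with $\cB$ in the role of $Q$ and $(\cB,J)$ in the role of $V$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:bin}(i)}\label{app:B}

We use the notation and conventions of Sec.~\ref{sec:conv} with $k=1$, and put $K=A_0+A_1$.

\emph{Converse.} Averaging over $S$, we have
\[
\gamma=\delta\bigl[H(A|V)-H(A_0+D,A_1+D\,|\,V)\bigr]\le\delta\,I(A;D|V).
\]
So \eqref{eq:f2b} gives
\begin{equation}
f_2\le1+\delta\,I(A;D|V)\le1+\delta .
\label{eq:B1}
\end{equation}
Given the states, each of $(G,D)$ and $(K,B,D)$ is in one-to-one correspondence with $(A,D)$. Expanding $I(V;A,D|U)$ in these two ways yields
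\[
f_1=I(V;K|B,D,U)-I(V;D|G,U).
\]
Lemma~\ref{lem:cmp} gives $H(B|D,U)\ge\frac12H(A|D,U)$. Hence
\begin{eqnarray*}
I(V;K|B,D,U)&\le&H(A|D,U)-H(B|D,U)\\
&\le&\tfrac12H(A|D,U)\;\le\;1-\tfrac12I(A;D|U).
\end{eqnarray*}
Since $G=A$ with probability $1-\delta\ge1/2$, we also have $I(V;D|G,U)\ge\frac12I(V;D|A,U)$. Therefore
\begin{equation}
f_1\le1-\tfrac12I(A,V;D|U)\le1-\tfrac12I(A;D|V).
\label{eq:B2}
\end{equation}
By \eqref{eq:B1} and \eqref{eq:B2}, $f_2\le1+\delta$ and $2\delta f_1+f_2\le1+2\delta$. These imply the two inequalities of part (i).

\emph{Achievability.} The nonzero vertices of the stated polygon are $(1,0)$, $(\frac12,\frac12+\delta)$ and $(0,1+\delta)$. Take $Q$ constant throughout.

For the first vertex, let $V=A$ be uniform, $D=0$, and $U$ constant. Then $f_1=f_2=1$.

For the other two, let $A_0,A_1,D$ be independent uniform bits, $U=A_0+D$, and $V=(U,K)$. The legitimate receiver always learns $K$. It learns $U$ if $S=1$, and nothing about $U$ if $S=0$. The output $Z_2$ is independent of $V$. Hence $f_2=1+\delta$. Given $U$, the output $Z_1$ reveals $K$ if $T=1$ and is independent of $K$ if $T=0$. Hence $f_1=1-\frac12=\frac12$. The convexity of $\cR_1$ completes the proof. \hfill$\square$

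\end{document}
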